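# Maximal Drive without Lateral Dephasing in Two-Dimensional Micromagnet Spin-Qubit Arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

Micromagnets make silicon spin qubits electrically controllable but also convert charge noise into dephasing. Recent measurements on industrial devices found that both effects weaken when the magnet is placed further from the quantum well. Here we show that the two effects can be separated in two-dimensional arrays of any size. For a magnet layer no thicker than twice its separation from the qubits, we determine the largest root-mean-square driving gradient that any periodic magnetization can produce. A helical layer, biased along its stripes, attains this limit at every point of the qubit plane with exactly zero lateral dephasing gradient. Magnets aligned with a strong applied field instead obey a semicircle law, which caps their drive at one quarter of the limit and ties it to dephasing. A uniformly magnetized film with a trochoidal underside also eliminates the lateral dephasing gradient. Adding a second spatial frequency gives neighbouring qubits different resonances while keeping every site at a lateral sweet spot. The trade-off that remains is between noise and addressability: at fixed frequency spacing, the dephasing gradient of an extended array must eventually grow with magnet separation. The results are analytical and treat the magnetization as prescribed.

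## 1 Introduction

A fault-tolerant processor must deliver accurate control to a very large number of qubits. Electron spins in silicon are attractive for this purpose because they are small and can be made on industrial lines [1,2]. A micromagnet allows them to be driven by electric-dipole spin resonance (EDSR) [3], with single-qubit fidelities now above 99.999% [4].

Camenzind et al. [5] recently compared Intel devices with a RIKEN device whose magnet lies closer to the quantum well. The Intel qubits had longer idle coherence but a weaker driving gradient, 0.4–0.5 against 1.15 mT/nm, and lower peak fidelity. The authors identified a control–noise trade-off set by magnet placement. They asked whether other magnetic structures could combine strong drive with a suitable longitudinal field in dense arrays.

Existing designs address parts of this question. Dephasing sweet spots have been designed for a few qubits [6] and probed experimentally [7]. Magnets polarized across the applied field can drive a chain, provided that it is tightly confined sideways [8]. Two-dimensional layouts have been simulated for addressability [9] and for hopping gates with periodic sweet spots [10]. Most recently, Kim, Yun and Kim [11] optimized a three-qubit line numerically and found that strong suppression of dephasing shrank the placement tolerance from 6800 to 67 nm². Legrand et al. [12] optimized a single gradient component or a two-site field difference. That is a linear problem, and it does not determine what a whole array can receive at once.

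Here, we solve the array problem. Our optimal pattern is the one-sided array of Mallinson and Halbach [13,14]. Its laterally constant field magnitude is familiar from atom mirrors [15], and rotating fields have been studied for synthetic spin–orbit coupling and shuttling [16,17]. We add a proof that this pattern is optimal among all periodic three-dimensional magnetizations, a trade-off law for field-aligned magnets, an exact uniformly magnetized realization, and a construction and bounds for addressability. All proofs are given in Methods.

## 2 Magnet Integration

The qubits lie in the plane $z=0$, and the magnet is confined to the slab $d\le z\le d+t$. We assume $t\le2d$ unless stated otherwise. The polarization $\mathbf J=\mu_0\mathbf M$ is arbitrary, subject to $|\mathbf J|\le J_s$. The total field is $\mathbf B=\mathbf B_0+\mathbf b$, with uniform bias $\mathbf B_0$ and stray field $\mathbf b$.

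With $\mathbf n=\mathbf B/|\mathbf B|$ and $\nabla_\rho=(\partial_x,\partial_y)$, the driving gradient $G$ and the lateral dephasing gradient $L$ are

$$
G=|\mathbf B|\,|\nabla_\rho\mathbf n|,\qquad L=\big|\nabla_\rho|\mathbf B|\big|,\qquad G^2+L^2=|\nabla_\rho\mathbf B|^2 .\tag{1}
$$

Matrix norms are Frobenius norms. A displacement of amplitude $\delta$ gives a Rabi frequency of at most $\gamma G\delta/2$, where $\gamma\approx28$ GHz/T. The stripe designs below reach this value when driven along $y$. A random in-plane displacement shifts the qubit frequency, to first order, by at most $\gamma L$ times its length. An overbar denotes a root-mean-square (rms) value over the plane.

Define

$$
w(k)=e^{-kd}-e^{-k(d+t)},\qquad G_*=J_s\max_{k>0}\,k\,w(k),\tag{2}
$$

and let $k_0$ be the maximizing wavenumber. For $t=d$, $k_0d\approx1.446$ and $G_*\approx0.260\,J_s/d$.

**Result 1 (driving limit).** *Every laterally periodic magnetization, with a unit cell of any size, satisfies*

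$$
\bar G^2+\bar L^2\le G_*^2 .\tag{3}
$$

*If the average is taken over the sites of a square lattice of pitch $a\le d$, the bound is $(1+\epsilon)G_*^2$, where $\epsilon=17\xi^4e^{-2\xi}$ and $\xi=\pi d/a$.*

Thus, for $d\ge2a$, no design gives every qubit more than $1.05\,G_*$, even one tailored to the qubit positions.

Conventional micromagnets are designed to be magnetized along the applied field. This imposes a much stronger restriction.

**Result 2 (field-aligned magnets).** *Let $\mathbf J=J_s\chi\,\mathbf m$, with $\mathbf m$ a fixed unit vector and $0\le\chi\le1$ any periodic shape function. Let $\eta=\sup|\mathbf n-\mathbf m|$ over the qubit plane. Then $\bar G\le G_*/\sqrt8$ and*

$$
\bar G^2+\bar L^2\le\frac{G_*}{2}\Big(\bar L+\eta\sqrt{\bar G^2+\bar L^2}\Big).\tag{4}
$$

*In the high-field limit, with $\mathbf B_0$ along $\mathbf m$ and $\eta\to0$, this becomes*

$$
\bar G^2+\Big(\bar L-\frac{G_*}{4}\Big)^2\le\Big(\frac{G_*}{4}\Big)^2 .\tag{5}
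$$

*Rotating simple stripes relative to the field traces the rising part of such a semicircle, with at least 90% of this radius.*

Equation (5) is a control–noise trade-off valid for all magnet shapes. It implies $\bar G\le G_*/4$ and $\bar L\ge2\bar G^2/G_*$. A few qubits can avoid it by occupying special positions. A dense array cannot, because in this limit its site and plane rms values differ by at most $2\sqrt\epsilon\,G_*$.

## 3 Idling Coherence

The trade-off disappears when the magnetization is transverse to the bias. Write $\mathbf e_k=\hat{\mathbf y}\sin ky+\hat{\mathbf z}\cos ky$.

**Result 3 (optimal layer).** *Let $\mathbf J=J_s\mathbf e_{k_0}$ throughout the slab, with $\mathbf B_0$ along $x$. On the qubit plane,*

$$
\mathbf B=B_0\hat{\mathbf x}+b_1\big(\hat{\mathbf z}\cos k_0y-\hat{\mathbf y}\sin k_0y\big),\qquad b_1=J_sw(k_0).\tag{6}
$$

*Hence $G=G_*$ and $L=0$ at every point, for every $B_0$.*

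The layer attains Eq. (3), so eliminating $L$ costs no drive. Because $G$ is uniform, the layer also maximizes the smallest driving gradient on the plane. The Zeeman splitting is independent of lateral position to all orders. No alignment between magnet and dots is needed, and rigid lateral motion produces no frequency noise, whether or not it is correlated between qubits.

A rotating magnetization is difficult to fabricate. The same field geometry can be obtained from shape alone.

**Result 4 (uniformly magnetized film).** *Let $r=t/2$ and $kr\le1$. Consider a film that is invariant along $x$, with a flat top at $z=d+t$ and underside*

$$
y=s-r\sin ks,\qquad z=d+r(1+\cos ks),\qquad s\in\mathbb R .\tag{7}
$$

*For any uniform $\mathbf J$, its stray field is exactly a single helix, with wavenumber $k$ and amplitude $\tfrac12J_\perp kr\,e^{-k(d+r)}$, where $J_\perp=(J_y^2+J_z^2)^{1/2}$. With $\mathbf B_0$ along $x$ and $k=2/(d+r)$,*

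$$
L=0,\qquad G=\frac{J_\perp t}{e^2(d+t/2)^2}\tag{8}
$$

*at every point of the qubit plane.*

The curve (7) is the trochoid of Gerstner's water wave [18]. Cross-sections have previously been shaped to improve wire atom mirrors [19]; here all higher harmonics cancel. For $t=d$ and $J_\perp=J_s$, Eq. (8) gives $0.23\,G_*$. This is 92% of the largest drive allowed by Eq. (5), which a field-aligned magnet could reach only with $\bar L=G_*/4$.

Three magnet-related sensitivities remain.

- **Vertical motion.** A helix of amplitude $b_1$ has $\partial_z|\mathbf B|=Gb_1/|\mathbf B|$. No periodic magnet above the plane can provide drive and cancel this gradient everywhere (Methods). The quantum well suppresses its effect. In a harmonic estimate with confinement energies of 2 meV laterally and 30 meV vertically, equal forces give about $10^3$ times less vertical than lateral motion.
- **Dot size.** A Gaussian orbital of variance $\ell^2$ along $y$ reduces $b_1$ by $e^{-k^2\ell^2/2}$ and preserves $L=0$. Fluctuations of its width shift the splitting field by approximately $-G^2\delta(\ell^2)/(2|\mathbf B|)$.
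- **Bias alignment.** Tilting $\mathbf B_0$ by an angle $\theta$ gives $L\le kb_1B_0\sin\theta/|\mathbf B|$.

Nuclear-spin noise and $g$-factor fluctuations are unaffected.

## 4 Noise and Addressability

A single helix gives all qubits the same frequency. To separate neighbours, we align a diagonal of the square lattice with $y$. The sites then have $y=ja/\sqrt2$, and nearest neighbours have consecutive integers $j$.

**Result 5 (addressable sweet spots).** *Superpose helical fields with wavenumbers $k_0$ and $k_0+q$ and amplitudes $b_1$ and $b_2$, in phase at $y=0$. With $\mathbf B_0$ along $x$,*

$$
|\mathbf B|^2=B_0^2+b_1^2+b_2^2+2b_1b_2\cos qy .\tag{9}
$$

*For $q=\sqrt2\pi/a$, every site of the infinite lattice has $L=0$. The two sublattices have*

$$
|\mathbf B|=\sqrt{B_0^2+(b_1\pm b_2)^2},\qquad G=|k_0b_1\pm(k_0+q)b_2| .\tag{10}
$$

Neighbouring frequencies differ by $\gamma\Delta$, with $\Delta\approx2b_1b_2/|\mathbf B|$. Placement errors along $x$ have no effect, and a small error $\delta y$ gives $L\approx\Delta q^2|\delta y|/2$.

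Both helices can come from one slab. The pattern $\mathbf J=J_s[(1-\lambda)\mathbf e_{k_0}+\lambda\mathbf e_{k_0+q}]$, with $0\le\lambda\le1$, gives

$$
b_1=(1-\lambda)J_sw(k_0),\qquad b_2=\lambda J_sw(k_0+q).\tag{11}
$$

For comparison, take the parameters of Ref. [11]: $d=100$ nm, $t=150$ nm, $J_s=1.84$ T, $B_0=0.4$ T and $a=120$ nm. With $\lambda=1/4$, Eqs. (10) and (11) give a 106 MHz splitting, $L=0$ and $G>4.0$ mT/nm at every site of an unbounded two-dimensional lattice. The Rabi frequencies in Ref. [11] correspond to 0.7–1.2 mT/nm on three sites. That work used relaxed micromagnetic states, made all three frequencies distinct and deliberately stopped optimizing the drive above a threshold.

In Eq. (11), the splitting falls as $e^{-\sqrt2\pi d/a}$. Exponential decay is unavoidable if every site is to be a sweet spot.

**Result 6 (noise–addressability limit).** *Let $\mathbf J$ be arbitrary, not necessarily periodic, and let $B_0\le J_s$. On an infinite row of pitch $a$, suppose that the site values of $|\mathbf B|$ lie in $[B_-,B_+]$ with $B_->0$, that neighbouring values differ by at least $\Delta>0$, and that $L\le L_{\max}$ at every site. For every $K$ with $3/d\le K<\pi/a$,*

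$$
\Delta\le\frac{B_+}{B_-}\,aT\,L_{\max}+90(1+T)\,aK^2d\,e^{-Kd}\,\frac{J_s^2}{B_-},\qquad T=\tan\frac{Ka}{2}.\tag{12}
$$

This has two consequences. First, if every site is a sweet spot and $\xi=\pi d/a\ge4$, then

$$
\Delta\le700\,\xi^2e^{-\xi}J_s^2/B_- .\tag{13}
$$

Second, choose any $\kappa\ge3$ with $280\,\kappa e^{-\kappa}\le\Delta B_-/J_s^2$. This choice does not involve $d$. Whenever $d\ge\kappa a$,

$$
L_{\max}\ge0.9\,\frac{B_-}{B_+}\,\frac{\Delta\,d}{\kappa a^2}.\tag{14}
$$

At fixed frequency spacing, raising the magnet therefore eventually increases the worst dephasing gradient. The frequencies along a long row must turn around somewhere, and a distant magnet can make a sharp turn only by producing large slopes elsewhere.

The constants are conservative, but the scalings are attained. Equation (9) with $q=\pi/a$ attains the exponent in Eq. (13) for a row along $y$. Two-helix layers attain Eq. (14) up to a constant times the logarithmic factor $\kappa$. For two-frequency checkerboards, the exponent $\sqrt2\pi d/a$ of Result 5 is optimal. For general two-dimensional frequency patterns, we can place the optimal exponent only between $\pi d/a$ and $\sqrt2\pi d/a$.

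## 5 Single-Qubit Gate Performance

These results suggest separating the two functions of the magnet. The driving gradient decays only as $1/d$ at fixed $t/d$, so it can come from above the wiring. For $t=d$ and the cobalt value $J_s=1.8$ T, $G_*d\approx0.47$ T. The optimal layer thus matches the 0.5 mT/nm of the Intel devices out to $d\approx0.9$ µm, and the 1.15 mT/nm of the RIKEN device out to $d\approx0.4$ µm.

The addressing field must come from close to the qubits, but it needs little material. Take $d=t=250$ nm, $B_0=0.35$ T and $a=120$ nm. These dimensions are illustrative and are not those reported for the Intel stack. Add a trochoidal film of wavenumber $k_0+q$, with $J_\perp=1.8$ T and a maximum thickness of 13 nm, at a separation of 100 nm. It supplies $b_2=2.6$ mT. The result is a 100 MHz checkerboard with $L=0$ and $G\ge1.76$ mT/nm at every site (Extended Data Table 1). Relative to 0.5 mT/nm, the same Rabi frequency requires about 11 dB less power for equal confinement and gate coupling.

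The effect on fidelity can only be estimated. Reference [5] fits the infidelity to $\mathcal I=\mathcal I_{\rm ph}+a_{\rm d}f_{\rm R}^{\,p}$ with $p=2.46$, corresponding to a drive-induced decay rate proportional to $P_{\rm MW}^{(p+1)/2}$. Suppose that this rate depends on the magnet only through the required power $P_{\rm MW}\propto(f_{\rm R}/G)^2$, so that $a_{\rm d}\propto G^{-(p+1)}$. Suppose also that $\mathcal I_{\rm ph}=A/f_{\rm R}^2$ with $A$ unchanged, which takes no credit for $L=0$. Minimizing over $f_{\rm R}$ gives

$$
\mathcal I_{\min}\propto G^{-2(p+1)/(p+2)}\approx G^{-1.55}.\tag{15}
$$

For the example above, the error falls about sevenfold. Unlike Results 1–6, this is an extrapolation of an empirical model.

## 6 Discussion

Reference [5] compared two placements of conventional magnets. Our results show that the link between drive and lateral dephasing depends on the direction of magnetization. It is unavoidable in dense arrays of strongly field-aligned magnets and absent for the transverse patterns above. Separation still limits the drive, through Eq. (3), and the noise cost of addressability, through Eq. (12).

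The main practical requirement is a magnetization that stays transverse to the bias. We have not proved the micromagnetic stability of these patterns, and an ordinary soft cobalt film would not meet the requirement. Shape anisotropy has been used for this purpose at low fields [8]. Hard FePt films have been patterned at periods down to 200 nm, with remanent polarization up to about 1.1 T [20]. In Result 4, a uniform tilt of the magnetization towards the bias is harmless apart from reducing $J_\perp$. The full gain of Result 3 requires a rotating pattern, so $G_*$ is a benchmark for future fabrication.

Grain disorder [21], layer edges and vias through the addressing film will reintroduce some dephasing gradient. The checkerboard separates nearest neighbours only, so qubits of equal frequency need local drive lines. Strong gradients also tilt neighbouring quantization axes, which two-qubit gates must take into account.

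## 7 Conclusion

Within magnetostatics, the largest driving gradient available to an extended spin-qubit array can be delivered with no lateral dephasing gradient. A second spatial frequency adds nearest-neighbour addressability while retaining a lateral sweet spot at every site. The resulting design rule is to supply the drive from a thick, transversely magnetized layer above the wiring, and the frequency pattern from a thin film close to the qubits.

## 8 Methods

### Stray field of a periodic layer

Expand $\mathbf J=\sum_{\mathbf k}\mathbf J_{\mathbf k}(z)e^{i\mathbf k\cdot\boldsymbol\rho}$, with $\boldsymbol\rho=(x,y)$. Let $k=|\mathbf k|$ and $\mathbf u_{\mathbf k}=i\mathbf k/k+\hat{\mathbf z}$. Integrals over $z$ run from $d$ to $d+t$, and dot products involve no complex conjugation.

The magnetic scalar potential obeys $\nabla^2\phi=\nabla\cdot\mathbf M$. Solving each mode with the Green function $-e^{-k|z-z'|}/2k$ and integrating by parts gives, on the qubit plane,

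$$
\mathbf b_{\mathbf k}=\frac k2\,\mathbf u_{\mathbf k}\int e^{-kz}\,\mathbf u_{\mathbf k}\cdot\mathbf J_{\mathbf k}(z)\,dz .\tag{16}
$$

The uniform mode produces no field. The other modes decay exponentially in $k$, so the field series and its derivatives converge absolutely. Since $|\mathbf u_{\mathbf k}|^2=2$,

$$
|\mathbf b_{\mathbf k}|\le k\int e^{-kz}|\mathbf J_{\mathbf k}|\,dz .\tag{17}
$$

Below the magnet, each mode varies as $e^{kz}$. The plane average of $|\mathbf B|\,\partial_z|\mathbf B|$ is therefore $\sum k|\mathbf b_{\mathbf k}|^2$, which is positive for any nonuniform field. This proves the statement about the vertical gradient in Section 3.

### Driving limit

**Weighted estimate.** Define

$$
F(k)=k^4\int e^{-(2k-k_0)z}dz,\qquad \mu_{\mathbf k}=\int e^{-k_0z}|\mathbf J_{\mathbf k}|^2dz .
$$

Equation (17) and the Cauchy–Schwarz inequality give $k^2|\mathbf b_{\mathbf k}|^2\le F(k)\mu_{\mathbf k}$. Put $w_0=w(k_0)$. Parseval's identity gives $\sum\mu_{\mathbf k}\le J_s^2w_0/k_0$, and $F(k_0)=k_0^3w_0$. Hence

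$$
F(k_0)\sum_{\mathbf k}\mu_{\mathbf k}\le G_*^2 .\tag{18}
$$

Because $\bar G^2+\bar L^2=\sum k^2|\mathbf b_{\mathbf k}|^2$, Eq. (3) follows once we show that $F(k)\le F(k_0)$ for all $k>0$.

**Location of the optimum.** Put $\alpha=k_0d$ and $\beta=k_0(d+t)\le3\alpha$. Stationarity of $kw(k)$ reads

$$
(\alpha-1)e^{-\alpha}=(\beta-1)e^{-\beta}.\tag{19}
$$

The function $(s-1)e^{-s}$ increases up to $s=2$ and decreases afterwards, so $1<\alpha<2<\beta$. Using $\beta\le3\alpha$ in Eq. (19) gives

$$
\frac{(\alpha-1)e^{2\alpha}}{3\alpha-1}\ge1 .
$$

The left side increases with $\alpha$ and is below 0.85 at $\alpha=1.2$. Thus $\alpha>1.2$, and

$$
w_0\le e^{-\alpha}-e^{-3\alpha}<0.274<e^3/72 .\tag{20}
$$

**Global maximum of $F$.** We use the standard crossing argument for convex order [22]. Consider two probability densities on $s>0$:

$$
p_1(s)=\frac{e^{-s}}{w_0}\mathbf 1_{[\alpha,\beta]}(s),\qquad p_2(s)=\frac83s^3e^{-2s}.
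$$

Both have mean 2, the first by Eq. (19). Since $\tfrac83s^3e^{-s}\le72e^{-3}$, Eq. (20) gives $p_1\ge p_2$ on $[\alpha,\beta]$. Outside this interval, $p_1=0\le p_2$.

For $\nu>-1$, let $\varphi(s)=e^{-2\nu s}$, and let $\varphi_0$ be the affine function agreeing with $\varphi$ at $\alpha$ and $\beta$. By convexity, $\varphi-\varphi_0$ is nonpositive inside the interval and nonnegative outside. Thus $(\varphi-\varphi_0)(p_1-p_2)\le0$ everywhere. The two densities have equal mass and mean, so $\int\varphi_0(p_1-p_2)=0$. Therefore

$$
\frac{F((1+\nu)k_0)}{F(k_0)}=(1+\nu)^4\!\int\varphi\,p_1\le(1+\nu)^4\!\int\varphi\,p_2=1 .
$$

This proves Eq. (3).

**Lattice averages.** Group the wavevectors into classes modulo the reciprocal qubit lattice. Cross terms between different classes vanish in the site average. By Cauchy–Schwarz, a class $C$ contributes at most $(\sum_CF)(\sum_C\mu_{\mathbf k})$.

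Along either lattice axis, the equivalent wavevector components can be ordered so that the $j$th has modulus at least $j\pi/a$, for $j=0,1,\dots$. A class therefore has one member in the half-open first Brillouin zone. Its other members fall into groups of $2j+1$, each with $k\ge j\pi/a$, for $j\ge1$. For $k\ge k_0$,

$$
\frac{F(k)}{F(k_0)}\le\frac{e^{2\alpha}}{\alpha^4}(kd)^4e^{-2kd}\le5.32\,(kd)^4e^{-2kd}.
$$

The last expression decreases for $kd\ge2$. Since $\xi\ge\pi$, the members outside the first zone contribute at most

$$
5.32\,\xi^4e^{-2\xi}\sum_{j\ge1}(2j+1)j^4e^{-2\pi(j-1)}<17\,\xi^4e^{-2\xi}=\epsilon
$$

to $\sum_CF/F(k_0)$. Equation (18) completes the proof of Result 1.

The first-zone part of $\nabla_\rho\mathbf b$ has equal site and plane rms values. The remainder has rms value at most $\sqrt\epsilon\,G_*$ in either average. The same holds for any fixed projection of $\nabla_\rho\mathbf b$. In the high-field limit, $G$ and $L$ are norms of such projections, which gives the difference $2\sqrt\epsilon\,G_*$ quoted in Section 2.

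**Thicker layers.** For any $t$, replace the weight $e^{-k_0z}$ by $z^{-3}$. Using $k^4\int_0^\infty z^3e^{-2kz}dz=3/8$ gives $\bar G\le\sqrt3J_s/(4d)$. For $t\ge2d$, a helix with $kd=1.23$ has $G>0.328\,J_s/d$. It thus exceeds 75% of this bound, still with $L=0$.

### Field-aligned magnets

For $\mathbf k\ne0$, set

$$
c_{\mathbf k}=|\mathbf u_{\mathbf k}\cdot\mathbf m|\le1,\qquad \omega_{\mathbf k}=k^4J_s^2\Big|\int e^{-kz}\chi_{\mathbf k}\,dz\Big|^2 .
$$

At each height, the variance of $\chi$ is at most $1/4$. The weighted estimate therefore gives $Z=\sum\omega_{\mathbf k}\le G_*^2/4$.

Let $D=|\nabla_\rho\mathbf b|$ and $L_m=|\nabla_\rho(\mathbf m\cdot\mathbf b)|$. Equation (16) gives

$$
\bar D^2=\tfrac12\sum c_{\mathbf k}^2\omega_{\mathbf k},\qquad \bar L_m^2=\tfrac14\sum c_{\mathbf k}^4\omega_{\mathbf k}.
$$

The first identity yields $\bar D^2\le G_*^2/8$. Cauchy–Schwarz yields

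$$
\bar D^2\le\sqrt Z\,\bar L_m\le G_*\bar L_m/2 .
$$

Since $\partial_i|\mathbf B|=\mathbf n\cdot\partial_i\mathbf b$, we have $L_m\le L+\eta D$ pointwise. Taking rms values proves Eq. (4).

Now take full-thickness stripes with wavenumber $k_0$ and 50% duty cycle, and let $\mathbf m$ lie in the plane. All harmonics have the same $c_{\mathbf k}$, which ranges from 0 to 1 as the stripes are rotated. Thus $\bar D^2=\sqrt Z\,\bar L_m$ exactly. The fundamental has $|\chi_{\mathbf k}|=1/\pi$, so $Z\ge2G_*^2/\pi^2$. The radius $\sqrt Z/2$ of the resulting semicircle is at least $2\sqrt2/\pi>0.9$ times $G_*/4$. This proves Result 2.

### Helical fields

**Rotating layer.** For $\mathbf J=J_s\mathbf e_k$, the coefficient at $\mathbf k=k\hat{\mathbf y}$ is $J_s(\hat{\mathbf z}-i\hat{\mathbf y})/2$. Hence $\mathbf u_{\mathbf k}\cdot\mathbf J_{\mathbf k}=J_s$, and Eq. (16) gives Eq. (6). There $|\mathbf B|^2=B_0^2+b_1^2$ and $|\partial_y\mathbf B|=k_0b_1$, proving Result 3.

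**Trochoidal film.** For $kr\le1$, $y(s)$ is strictly increasing, so Eq. (7) defines a graph $z=h(y)$. On it,

$$
h+iy=d+r+is+re^{-iks},\qquad dy=(1-kr\cos ks)\,ds .
$$

For the harmonic $jk$, with $j\ge1$, the flat top contributes nothing. Integration over $z$ leaves

$$
\int e^{-jkz}\chi_j\,dz=\frac{e^{-jk(d+r)}}{jk}\Big\langle e^{-ijks}\exp\!\big(-jkr\,e^{-iks}\big)(1-kr\cos ks)\Big\rangle_s,
$$

where the brackets denote an average over one period. The product of the first two factors contains only terms $e^{-ilks}$ with $l\ge j$. The last factor contains only $1$ and $e^{\pm iks}$. The average is therefore zero for $j\ge2$ and $-kr/2$ for $j=1$.

Using $|\mathbf u_{\mathbf k}\cdot\mathbf J|=J_\perp$ in Eq. (16) gives the stated helix. Its gradient $\tfrac12J_\perp k^2re^{-k(d+r)}$ is largest at $k=2/(d+r)$. This choice satisfies $kr\le1$ exactly when $t\le2d$, proving Result 4.

**Two helices.** Write

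$$
f=b_z-ib_y=e^{ik_0y}\big(b_1+b_2e^{iqy}\big).
$$

Then $|\mathbf B|^2=B_0^2+|f|^2$, which is Eq. (9). For $q=\sqrt2\pi/a$, the sites have $qy=j\pi$. Thus $L=0$ and $G=|f'|$ there, proving Result 5.

### Addressability bounds

**Analytic continuation.** The field is the convolution of $\mathbf J$ with the dipole kernel

$$
\mathsf T(\mathbf R)=\frac{3\mathbf R\mathbf R^{\mathsf T}-(\mathbf R\cdot\mathbf R)\mathsf I}{4\pi(\mathbf R\cdot\mathbf R)^{5/2}} .
$$

Shift the observation point by $i\sigma$ in any lateral direction, with $0\le\sigma<d$. For a source at lateral distance $\rho$ and height $z$, put $v^2=z^2-\sigma^2$. Then $\operatorname{Re}(\mathbf R\cdot\mathbf R)=\rho^2+v^2>0$, so the kernel is analytic. Its operator norm satisfies

$$
\|\mathsf T\|\le\frac{4(\rho^2+v^2)+6\sigma^2}{4\pi(\rho^2+v^2)^{5/2}},\qquad \int\|\mathsf T\|\,d^2\rho\le\frac2v+\frac{\sigma^2}{v^3}.
$$

Integrating over $d\le z\le3d$ gives

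$$
|\mathbf b|\le J_s\Big(2\operatorname{arcosh}3-1+\frac{d}{\sqrt{d^2-\sigma^2}}\Big).
$$

For $\sigma\le d-1/K$, the last term is at most $\sqrt{Kd}$. With $Kd\ge3$ and $B_0\le J_s$, the analytic function $P=\mathbf B\cdot\mathbf B$ therefore obeys

$$
|P|\le9.3\,Kd\,J_s^2 .\tag{21}
$$

Now regard $P$ as a function of the coordinate $\zeta$ along the row. Cauchy's estimate gives $|P'|\le9.3\,K^2dJ_s^2$ for $|\operatorname{Im}\zeta|\le d-2/K$.

**Band-limited approximation.** We use two classical theorems.

1. A function that is analytic and bounded by $A$ in $|\operatorname{Im}\zeta|<\sigma$, and real on the real axis, can be approximated uniformly on that axis to within $(8/\pi)Ae^{-K\sigma}$ by a real entire function of exponential type at most $K$ [23].
2. A real entire function $g$ of exponential type at most $K$, with $\sup_{\mathbb R}|g|=M<\infty$, satisfies $g'^2+K^2g^2\le K^2M^2$ on the real axis [24].

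The first theorem provides such a $g$ with

$$
|P'-g|\le\tau:=180\,K^2dJ_s^2e^{-Kd}.
$$

By the second, $\arcsin(g/M)$ is Lipschitz with constant $K$. Every point lies within $a/2$ of a site, and $|P'|\le2B_+L_{\max}$ at the sites. Since $Ka<\pi$,

$$
M\cos\frac{Ka}2\le2B_+L_{\max}+\tau,\qquad |g(\zeta)-g(\zeta-a)|\le2M\sin\frac{Ka}2 .
$$

These inequalities hold trivially if $M=0$.

**Turning point.** The site fields are bounded and each step has size at least $\Delta$, so they cannot be monotonic. At a local extremum $\zeta_0$ of the sequence,

$$
\begin{aligned}
4B_-\Delta&\le|P(\zeta_0+a)-2P(\zeta_0)+P(\zeta_0-a)|\\
&=\Big|\int_{\zeta_0}^{\zeta_0+a}\big[P'(\zeta)-P'(\zeta-a)\big]d\zeta\Big|\\
&\le2a\big[T(2B_+L_{\max}+\tau)+\tau\big].
\end{aligned}
$$

Dividing by $4B_-$ proves Eq. (12).

For Eq. (13), take $K=\pi/a-1/d$ and use $T\le2d/a$. For Eq. (14), take $K=\kappa/d$. Then $Ka\le1$ and $T\le0.55\,Ka$, and the last term of Eq. (12) is at most $\Delta/2$.

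**Attainment of the linear growth.** In Eq. (9), take $q=\sqrt2\pi/(Na)$ for a positive integer $N$. Neighbouring values of $P$ differ by at least $2b_1b_2[1-\cos(\pi/N)]\ge4b_1b_2/N^2$. The smallest field difference $\Delta$ is thus at least $2b_1b_2/(N^2B_+)$. Since $L\le b_1b_2q/B_-$ at the sites,

$$
L_{\max}\le\frac{\pi}{\sqrt2}\,\frac{B_+}{B_-}\,\frac{N\Delta}{a}.
$$

Choosing $N=\lceil d/a\rceil$ gives $L_{\max}=O\big((B_+/B_-)\Delta d/a^2\big)$ for $d\ge a$. Here $qd\le\sqrt2\pi$, so $b_2$ is not exponentially suppressed. At fixed $t/d$, Eq. (11) then supplies splittings up to order $(a/d)^2J_s^2/B_+$.

**Checkerboard exponent.** Suppose that $d\ge a$ and that $P$ alternates on the lattice between two values differing by $\Delta_P\ge2B_-\Delta$. Let $W$ be a normalized Gaussian of width $R$. Poisson summation gives

$$
a^2\sum_{j,l}(-1)^{j+l}(PW)(ja,la)=\sum_{\mathbf Q}\int PW\,e^{-i\mathbf Q\cdot\boldsymbol\rho}\,d^2\rho,
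$$

where both components of $\mathbf Q$ along the lattice axes are odd multiples of $\pi/a$. As $R\to\infty$, the left side tends to $\pm\Delta_P/2$.

Shift each integration contour by $-i\sigma\mathbf Q/|\mathbf Q|$, with $K=\sqrt2\pi/a$ and $\sigma=d-1/K$. The shift increases $|W|$ by the factor $e^{\sigma^2/2R^2}$, which tends to 1. Equation (21) then gives

$$
\Delta\le9.3\,Kd\,\frac{J_s^2}{B_-}\sum_{\mathbf Q}e^{-|\mathbf Q|\sigma}=O\big(\xi e^{-\sqrt2\xi}\big)\frac{J_s^2}{B_-},
$$

because the shortest $\mathbf Q$ has length $\sqrt2\pi/a$. This matches the exponent of Result 5.

## Extended Data

**Extended Data Table 1. Values of the closed-form expressions for $d=t=250$ nm.** Unless indicated, $J_s=1.8$ T and $B_0=0.35$ T. Gradients are in mT/nm. The first row gives the rms values at the top of the semicircle in Eq. (5). The last row gives site values for $a=120$ nm.

| Magnet | Drive $G$ | Lateral dephasing $L$ | Vertical gradient | Neighbour splitting |
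|---|---|---|---|---|
| Field-aligned bound, high-field limit | 0.47 | 0.47 | – | – |
| Trochoidal film, $J_\perp=1.1$ T | 0.26 | 0 | 0.04 | 0 |
| Trochoidal film, $J_\perp=1.8$ T | 0.43 | 0 | 0.10 | 0 |
| Helical layer | 1.87 | 0 | 1.3 | 0 |
| Helical layer and addressing film | 1.76, 1.99 | 0 | 1.2, 1.4 | 100 MHz |

## Data availability

No experiments or simulations were performed. All values follow from the equations given or from the cited work.
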